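\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}
\newtheorem{te}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Error Correction Capability of Column-Weight-Three LDPC Codes:\\ A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chilappagari and Vasic that long column-weight-three LDPC codes cannot correct a fixed fraction of worst case errors under the Gallager A algorithm. The explicit bound on the block length is the same as theirs. One edge count, valid for every girth, replaces their case-by-case tracing of messages. The proof applies equally to both decision rules and to the bit flipping algorithm.
\end{abstract}

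\begin{center}\textbf{\small Index Terms}\end{center}
{\small Low-density parity-check codes, Gallager A algorithm, bit flipping, failure sets, girth}

\section{Introduction}
Gallager in \cite{gallager} introduced low-density parity-check (LDPC) codes together with hard decision algorithms for decoding them. Zyablov and Pinsker \cite{zyablov} proved that bit flipping corrects a linear number of worst case errors in typical regular codes of column weight at least five, and Sipser and Spielman \cite{spielman} derived such guarantees from graph expansion. Burshtein and Miller \cite{miller} carried the expansion method over to message passing. Burshtein in \cite{burshtein} reached column weight four with a randomized flipping algorithm. Chilappagari and Vasic in \cite{cv} showed that column weight three is different: for each $\alpha>0$, every $(3,\rho)$ regular code whose length $n$ exceeds an explicit bound fails on some pattern of at most $\alpha n$ errors. Their proof characterizes the fixed points of the decoder and then treats girths four, six, eight and at least ten separately. For girths six and eight it follows the messages through several subgraphs. The later papers \cite{trapping,parttwo} refer to \cite{cv} for the uncorrectable patterns, and we know of no other proof.

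In this paper, we replace that analysis by one observation. List the variable nodes in the order in which the decoder first acts on them. Each listed node brings at most one new check into play. If $C$ checks are unsatisfied at the start, the first $C$ nodes therefore have at most $2C$ neighbors, and this forces a cycle among them. So, when $C$ is less than half the girth, the decoder cannot reach enough nodes to correct $C$ or more errors. A shortest cycle, with at most one node added or removed, then gives an uncorrectable pattern.

The plan of starting from a shortest cycle, adding a node if necessary, and comparing with Gallager's girth bound is that of \cite{cv}. Our contribution is the uniform reason why these patterns fail. The rule that two checks of a variable node bring in the third is a form of bootstrap percolation, studied for triple systems under the name of spreading \cite{spreading}. No result from these papers is assumed.

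Section \ref{s2} describes the decoder and isolates the one property of it that we need. Section \ref{s3} proves the theorem, Section \ref{s4} covers bit flipping and Section \ref{s5} concludes. Graphs with parallel edges, which \cite{cv} sets aside by a citation, are treated directly in the Appendix. A reader interested only in graphs without parallel edges can omit it.

\section{Decoding Algorithms and Failure Sets}\label{s2}

\subsection{Graphical Representations of LDPC Codes}
Fix $\rho>3$ and put $q=2(\rho-1)$. A code in the ensemble $\mathcal{C}^n(3,\rho)$ of \cite{ru} is given by a bipartite Tanner graph $\cG$ with $n$ variable nodes of degree three and with check nodes of degree $\rho$. Parallel edges are allowed and are counted with multiplicity. We write $g$ for the girth, regarding two parallel edges as a cycle of length two.

For a set $\cT$ of variable nodes, let $\Gamma(\cT)$ be the set of neighboring checks and let $\cO(\cT)$ be the set of checks joined to $\cT$ by an odd number of edges. Since we only need to exhibit failures, we take the transmitted codeword to be zero. If $\cT$ is the set of errors, then the received word $\mathbf{r}$ is the indicator vector of $\cT$, and $\cO(\cT)$ is the set of unsatisfied checks.

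\subsection{Hard Decision Decoding Algorithms}
In an iteration of the Gallager A algorithm, every edge carries one bit to its check node and then one bit back.
\begin{itemize}
\item A variable node $v$ sends $\mathbf{r}(v)$ along an edge, unless in the previous iteration it received the opposite bit on both of its other edges. In that case it sends the opposite bit.
\item A check node returns along an edge the modulo two sum of the bits just received on its other edges.
\end{itemize}
After an iteration, $v$ is estimated as $\mathbf{r}(v)$ unless all three incoming bits (Decision Rule A of \cite{cv}), or at least two of them (Decision Rule B), differ from $\mathbf{r}(v)$. The output is the estimate at the time the decoder stops. Our results hold for either rule and for any number of iterations.

\subsection{Failure Sets of the Gallager A Algorithm}
\begin{defn}\cite{cv}
A set $\cT$ of errors is \emph{corrected} if the output is the zero word, and is a \emph{failure set} otherwise. A code \emph{corrects $k$ errors} if it has no failure set of size at most $k$.
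\end{defn}

\begin{defn}
A variable node $v$ \emph{dissents} in an iteration if at least two of the bits it receives in that iteration differ from $\mathbf{r}(v)$. The \emph{list} of an error set $\cT$ is the sequence $u_1,u_2,\ldots$ of all nodes that ever dissent, in order of first dissent, with ties broken arbitrarily.
\end{defn}

\begin{lema}\label{list}
(a) If $\cT$ is corrected, then its list contains every node of $\cT$. (b) For each $i$, at least two edges of $u_i$ end in $\cO(\cT)\cup\Gamma(\{u_1,\ldots,u_{i-1}\})$.
\end{lema}
\begin{IEEEproof}
A node that has not yet dissented sends its received value and is estimated as that value. This gives (a).

For (b), let $u_i$ first dissent in iteration $j$, and let $c$ be a check outside the stated set. No neighbor of $c$ has dissented before iteration $j$, so in that iteration they all send their received values. These sum to zero because $c\notin\cO(\cT)$. Hence $c$ returns to each neighbor its received value, and the bits that make $u_i$ dissent do not come from $c$.
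\end{IEEEproof}

\section{Error Correction Capability and Girth of the Code}\label{s3}
The failure sets in \cite{cv} are certified by determining the messages that the decoder passes. We only count the nodes that it can reach.

\begin{lema}\label{count}
Let $\cT$ be nonempty and let $C=|\cO(\cT)|$. If $C\le|\cT|$ and $C<g/2$, then $\cT$ is a failure set.
\end{lema}
\begin{IEEEproof}
Suppose that $\cT$ is corrected. By Lemma \ref{list}, its list has at least $|\cT|\ge C$ entries, and $C\ge1$ because $u_1$ has edges into $\cO(\cT)$. Each of $u_1,\ldots,u_C$ adds at most one new check to the $C$ checks of $\cO(\cT)$, so together they have at most $2C$ neighbors. Their $3C$ edges thus form a graph on at most $3C$ nodes, which must contain a cycle. This cycle has at most $C$ variable nodes, so $g\le 2C$, a contradiction.
\end{IEEEproof}

To \emph{toggle} a node means to add it to the error set if it is absent and to remove it if it is present.

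\begin{lema}\label{cycle}
If $\cG$ has no parallel edges, then it has a failure set of size at most $g/2+1$.
\end{lema}
\begin{IEEEproof}
Let $\cT$ consist of the $g/2\ge2$ variable nodes of a shortest cycle. The edges of the cycle meet every check an even number of times, and each node of $\cT$ has just one further edge. Hence $|\cO(\cT)|\le g/2$.

If $\cT$ is a failure set, we are done. Otherwise, by Lemma \ref{list}, at least two of the three checks of $u_1$ lie in $\cO(\cT)$. As in serial bit flipping \cite{spielman}, toggling $u_1$ lowers the number of unsatisfied checks. The resulting set $\cT'$ is nonempty and satisfies
\[
|\cO(\cT')|\le g/2-1\le|\cT'|\le g/2+1 .
\]
By Lemma \ref{count}, it is a failure set.
\end{IEEEproof}

The main theorem needs nothing sharper. We note in passing that the necessary condition on cycles in \cite{cv} also follows, using the shortcut argument from \cite[Lemma 5]{cv}.

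\begin{cor}\label{nec}
If $\cG$ has no parallel edges and the code corrects $k\ge5$ errors, then $g>2k$.
\end{cor}
\begin{IEEEproof}
Lemma \ref{cycle} gives $g\ge2k$. If $g=2k$, then in its proof $\cT$ is corrected and $|\cT'|>k$, so $u_1\notin\cT$. Two distinct nodes of $\cT$ are then joined by a path of length four through $u_1$. Together with the shorter arc of the cycle between them, this path yields a cycle of length at most $k+4<2k$, which is impossible.
\end{IEEEproof}

The next lemma is a form of Gallager's tree count \cite[Appendix C]{gallager}.

\begin{lema}\label{tree}
If $g\ge2k$ for an integer $k\ge2$, then $n\ge q^{(k-1)/2}$.
\end{lema}
\begin{IEEEproof}
Fix a path of length $k-1$ starting at a variable node. Extend it by $k-1$ further steps in all possible ways, never reversing the preceding step. There are two choices at a variable node and $\rho-1\ge2$ choices at a check. The total length is even, so every extension ends at a variable node. Two extensions with the same end would give a cycle of length at most $2k-2$. Therefore
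\[
n\ge(\rho-1)^{\lceil (k-1)/2\rceil}\,2^{\lfloor (k-1)/2\rfloor}\ge q^{(k-1)/2}.
\]
\end{IEEEproof}

We can now deduce the main theorem, which is Theorem 2 of \cite{cv}.

\begin{te}\label{main}
Given $\alpha>0$, let $N$ be the least positive integer with
\[
\alpha N>2\left(\frac{\log N}{\log(2(\rho-1))}+1\right)
\qquad\text{and}\qquad \alpha N\ge5 .
\]
If $n>N$, then every code in $\mathcal{C}^n(3,\rho)$ has a failure set of size at most $\alpha n$.
\end{te}
\begin{IEEEproof}
Since $q>e$, the function $(\log_q x+1)/x$ decreases for $x\ge1$. Hence $\alpha n>2\log_q n+2$. The integer $k=\lfloor\alpha n\rfloor$ thus satisfies $k\ge5$ and $n<q^{(k-1)/2}$.

Suppose that the code corrects $k$ errors. If there are no parallel edges, Lemma \ref{cycle} gives $g\ge2k$, and Lemma \ref{tree} gives $n\ge q^{(k-1)/2}$, a contradiction. If there are parallel edges, Lemma \ref{parallel} in the Appendix gives the same inequality.
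\end{IEEEproof}

\section{Extension to the Bit Flipping Algorithm}\label{s4}
In the serial and parallel bit flipping algorithms \cite{spielman}, a variable node is flipped only when at least two of its edges end at currently unsatisfied checks.

\begin{te}
Theorem \ref{main} and Corollary \ref{nec} hold for serial and for parallel bit flipping.
\end{te}
\begin{IEEEproof}
List the variable nodes in order of first flip. If $\cT$ is corrected, every node of $\cT$ has been flipped. A currently unsatisfied check either lies in $\cO(\cT)$ or has a neighbor that was flipped earlier. So Lemma \ref{list} holds for this list, and no other property of the decoder is used in Section \ref{s3} or in the proof of Lemma \ref{parallel}.
\end{IEEEproof}

\section{Conclusion}\label{s5}
We have derived the limit on the error correction capability of column-weight-three codes from the fact that each variable node reached by the decoder adds at most one check. The values of the messages never have to be computed. The same bound therefore holds for any decoder that admits a list as in Lemma \ref{list}.

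\appendix[Graphs with Parallel Edges]
Lemma 1 of \cite{cv}, attributed there to Burshtein, states that parallel edges always cause a failure on a single error. When messages are passed along edges, this has exceptions. For example, suppose that all cycles shorter than six lie within one triple edge, joining $x$ to $c$, and use Decision Rule A. A single error at another neighbor of $c$ moves to $x$, moves back, and disappears in the third iteration. Any other single error disappears at once. We therefore prove what Theorem \ref{main} requires, by applying the count of Lemma \ref{count} to a contracted graph.

\begin{lema}\label{parallel}
If $\cG$ has parallel edges and the code corrects $k\ge5$ errors, then $n\ge q^{(k-1)/2}$.
\end{lema}
\begin{IEEEproof}
\textbf{Step 1: Removing the parallel edges.} Call a variable node \emph{multiple} if it has parallel edges and \emph{simple} otherwise. The edges of a multiple node $x$ end at checks $a(x),b(x),b(x)$, where $a(x)=b(x)$ is allowed. Thus $\cO(\{x\})=\{a(x)\}$. The map $a$ is injective, since two nodes with the same image would form a failure set by Lemma \ref{count}. As $\{x\}$ is corrected, Lemma \ref{list} gives a node with two edges at $a(x)$, so the image of $a$ lies in that of $b$. By counting, $a$ and $b$ are bijections onto the same set of checks. Call these checks \emph{marked}, and write $x_c=a^{-1}(c)$.

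Delete the multiple nodes to obtain $\cG'$. The marked checks now have degree $\rho-3\ge1$, and all other degrees are unchanged. A \emph{link} is a path in $\cG'$ between two distinct marked checks. It suffices to prove the following.
\begin{itemize}
\item[$(*)$] Every cycle of $\cG'$ has at least $k$ variable nodes, and every link has at least $k-1$.
\end{itemize}
Indeed, start the path in the proof of Lemma \ref{tree} with an edge from some $x_c$ to $c$, and continue in $\cG'$. By $(*)$, no further marked check is met within total length $2k-2$, so the count is unchanged.

\textbf{Step 2: Merging the marked checks.} Merge all marked checks of $\cG'$ into one to obtain $\cG^*$. At most one node of $\cG^*$ has degree below two, so it has a cycle. Let its girth be $2\ell$. Then $\ell$ is the least number of variable nodes on a cycle or link of $\cG'$.

Lemma \ref{list}(b) holds in $\cG^*$ for the sublist of simple nodes. This is because multiple nodes have only marked neighbors, and before the first of them is listed, some marked check already lies in $\cO(\cT)$ or is adjacent to a listed simple node. The proof of Lemma \ref{count} now gives:
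\begin{itemize}
\item[(i)] A nonempty set $\cT$ is a failure set if the image of $\cO(\cT)$ in $\cG^*$ has size $C<\ell$ and $\cT$ has at least $C$ simple nodes.
\end{itemize}
If a nonempty set $\cT$ is corrected, one toggle still lowers $|\cO(\cT)|$. Use $x_c$ if $\cO(\cT)$ contains a marked check $c$, and otherwise use $u_1$, which is then simple. As in Lemma \ref{cycle}, we obtain from (i):
\begin{itemize}
\item[(ii)] If $|\cT|\ge2$, $\cT$ has $\ell$ simple nodes and $|\cO(\cT)|\le\ell$, then there is a failure set of size at most $|\cT|+1$. Hence $|\cT|\ge k$.
\end{itemize}
If some cycle of $\cG'$ has $\ell$ variable nodes, (ii) gives $\ell\ge k$ and $(*)$ holds. Otherwise all cycles of $\cG'$ have more than $\ell$ variable nodes, and there is a link from $c$ to $c'$ with variable nodes $v_1,\ldots,v_\ell$ in this order. Applying (ii) to $\cT=\{x_c,v_1,\ldots,v_\ell,x_{c'}\}$ gives $\ell\ge k-2$. Since $(*)$ holds when $\ell\ge k-1$, it remains to exclude $\ell=k-2$.

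\textbf{Step 3: Excluding equality.} Let $\ell=k-2\ge3$, so that this set $\cT$ is corrected. The edges of $v_1,\ldots,v_\ell$ form a tree. Hence $\cO(\cT)=\{p_1,\ldots,p_\ell\}$, where the leaf $p_i$ is the third check of $v_i$. No $p_i$ is marked, as there is no shorter link. So $u_1$ is a simple node outside the tree, adjacent to some $p_i$ and $p_j$ with $i<j$. It closes a cycle with $j-i+2$ variable nodes, which forces $i=1$ and $j=\ell$. Then $v_1,u_1,v_\ell$ form a link, so $\ell=3$.

The third check $p_4$ of $u_1$ lies outside the tree, because cycles of $\cG'$ have at least four variable nodes. It is unmarked, because $v_1,u_1$ cannot form a link. So $u_2$ is also a simple node outside the tree, adjacent to two of $p_1,\ldots,p_4$. These must be $p_2$ and $p_4$, since any other pair closes a cycle with at most three variable nodes. If $p_5$ is the third check of $u_2$, then
\[
\cO(\{v_1,v_2,v_3,u_1,u_2\})\subseteq\{c,c',p_5\}.
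\]
The image of this set in $\cG^*$ has size at most $2<\ell$. By (i), these five nodes form a failure set, contradicting $k\ge5$.
\end{IEEEproof}

\end{document}
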